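# Teaching Random Recurrent Networks to Modify Chaotic Memories with Guaranteed Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

A recurrent neural network trained on a few modified copies of a chaotic signal can continue the modification well past its examples. Yet the feedback loop that sustains the signal may be unstable, and recent remedies redesign the network. Here we prove that wide random networks need no redesign when they are fast and weakly driven. Specifically, we consider quadratic neurons with Gaussian recurrent weights of any strength below the instability of the rest state. Least squares, even without a penalty or injected noise, creates an attracting manifold whose flow converges to any polynomial family of vector fields, over any prescribed bounded range of states and controls. Additionally, we show that stability extends to general activation functions when the readout resolves polynomials up to degree four, and that it can fail at degree five. Finally, we prove that one network, shown only finitely many non-chaotic transients, generates every affine image of the Lorenz attractor in a prescribed compact range.

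## I. Introduction

Neural systems both recall temporal patterns and alter them on demand. Reservoir computing offers a simple model of this ability, in which a fixed recurrent network is driven by examples and a trained readout is then fed back as its input. Kim, Lu, Nozari, Pappas and Bassett [1] found numerically that such a network translates, deforms and bifurcates the Lorenz attractor when a control input is moved far outside its training range. Their explanation assumes that the feedback stabilizes the examples, and they identify the missing guarantee as a main limitation. When does training supply this stability?

One line of work studies how a learned model depends on the control [2,3]. Most recently, Chen and Inubushi [4] bounded the conjugacy defect of extrapolated readouts in terms of the uniform errors of the trained ones. Such bounds do not control directions transverse to the learned manifold, where reconstruction often fails [5]. Embedding theorems provide a suitable readout [6], but it need not be the one that least squares selects.

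A second line addresses stability directly. Oishi and colleagues [7,8] build the input weights from an invariant subspace of the recurrent matrix, so that training cannot move the remaining eigenvalues. They report spurious bifurcations with random input weights, and unreliable distant extrapolation even with their design. For unmodified random networks, the closest theory is the mean-field calculation of Rivkind and Barak [9]. It gives the feedback poles at finitely many trained fixed points, and shows that they may be stable or unstable.

In this work, we prove accuracy and stability together for the readout that training produces. We borrow the open-loop gain from [9], and the idea that a readout encodes dynamics by compensating for neural lag from [10]. Polynomial descriptions of reservoirs [11], the polynomial limit of flat kernels [12], and identification from non-algebraic trajectories [13] are also known. To our knowledge, the stability guarantee for random connectivity and its boundary between degrees four and five are new.

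## II. Mathematical framework

We describe a memory and an operation on it by a family of vector fields

$$\dot x=f(x,c),\qquad x\in\mathbb R^d,\quad c\in\mathbb R^K.\tag{1}$$

Here $f$ is a polynomial in $z=(x,c)\in\mathbb R^n$ of degree at most $p\ge2$, with $f(0)=0$. The control $c$ is constant along trajectories and ranges over a nonempty smooth submanifold $\mathcal C\subseteq\mathbb R^K$, usually all of $\mathbb R^K$. A constant term in $f$ can be supplied by a control that always equals one.

Next, we take the reservoir of [1], with its state $r\in\mathbb R^N$ measured from rest and its input strength $\varepsilon$ made explicit:

$$\gamma^{-1}\dot r=-r+g(Ar+\varepsilon Bx+\varepsilon Cc).\tag{2}$$

Its three ingredients are independent.

- The entries of $A$ are independent $\mathcal N(0,\sigma^2/N)$ variables, with $\sigma>0$.
- The rows $b$ of $Q=[B\ C]$ are independent and identically distributed (i.i.d.), symmetric under $b\mapsto-b$, with identity covariance and all moments finite. Up to units, this includes the sparse input weights of [1].
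- The activations $g_i(a)=U_ia+V_ia^2+\cdots$ are smooth and i.i.d., with each Taylor coefficient bounded. We require $u=\mathbb EU_i^2>0$ and $\mathbb EV_i^2>0$.

We write $U=\mathrm{diag}(U_i)$ and assume that

$$q=\sigma^2u<1,\qquad\text{and set}\qquad\mu=1-q.$$

The eigenvalues of $UA$ fill a disk of radius $\sqrt q$ [14]. Hence $q<1$ is the whole range in which the untrained network relaxes to rest, and it does so at rate $\gamma(1-\sqrt q)$.

Each of finitely many examples is a trajectory segment of Eq. 1 that drives Eq. 2 from $r=0$. We record $S$ samples $(z_j,r_j)$ at fixed positive times and compute

$$W=\operatorname*{argmin}_W\ \sum_{j=1}^S|Wr_j-x_j|^2+\lambda\|W\|_F^2.\tag{3}$$

For $\lambda=0$ we take the solution of minimum norm, as in [1]. Finally, we close the loop by replacing $x$ in Eq. 2 with the output $y=Wr$.

We study fast, weakly driven networks:

$$\gamma^{-1}=\delta\varepsilon^{p-1}.\tag{4}$$

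We first choose $N$ large, then $\delta$ small, and then let $\varepsilon\to0$. Let $\mathcal P_j$ denote the polynomials on $\mathbb R^n$ of degree at most $j$ without constant term. For integers $p\le\ell\le m$, we impose two conditions.

1. **The samples determine degree $\ell$.** Every element of $\mathcal P_\ell$ that vanishes at all $z_j$ vanishes on $\mathbb R^d\times\mathcal C$.
2. **The regression resolves at most degree $m$.** We have $\lambda=o(\varepsilon^{2p})$, and either $\mathcal P_m$ interpolates arbitrary values at the $z_j$, or $\varepsilon^{2m+2}=o(\lambda)$.

The first alternative allows $\lambda=0$, and holds for distinct nonzero samples whenever $m\ge S$. The second allows far more samples than neurons.

We say that the network **learns $f$ with rate $\kappa$** if the following holds for all small $\delta$. Prescribe an integer $k$, a radius $R$, a compact set $\mathcal C_0\subseteq\mathcal C$, and a bounded set of initial values of $r/\varepsilon$. Then, for all small $\varepsilon$ and all $c\in\mathcal C_0$:

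- **Accuracy.** The closed loop has a locally invariant $d$-dimensional manifold $\mathcal M_c$, on which $y$ is a coordinate that covers $|y|\le R$. There $\dot y=\hat f(y,c)$, and on $\{|y|\le R\}\times\mathcal C_0$,

$$\|\hat f-f\|_{C^k}=O\big(\varepsilon^{\ell+1-p}+\sqrt\lambda\,\varepsilon^{-p}\big)\longrightarrow0.\tag{5}$$

- **Stability.** From each prescribed initial state, $\mathrm{dist}(r(t),\mathcal M_c)=O(\varepsilon e^{-\kappa\gamma t})$ for as long as $|y(t)|\le R$.

Neither $R$ nor $\mathcal C_0$ is limited by the extent of the examples.

## III. Learning any polynomial operation by example

We begin with the quadratic neurons used in [1].

**Theorem 1.** *Let $g_i(a)=U_ia+V_ia^2$. Fix $m$ and $0<\kappa<1-\sqrt q$. With probability tending to one as $N\to\infty$, the network learns, with rate $\kappa$, every family $f$ from every set of samples that satisfies conditions 1 and 2.*

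The favorable event does not depend on the task, and $\kappa$ can approach the relaxation rate of the untrained network. For $\lambda=0$, the error in Eq. 5 has arbitrarily high order once the samples determine a high enough degree.

Recurrence is essential here. Without it, quadratic neurons form no cubic terms, and the input weights of [1] would not even form the product $x_1x_3$.

## IV. Learning translations, transformations, and bifurcations by example

We now apply the theorem to the Lorenz field

$$f_\rho(x)=\big(10(x_2-x_1),\ x_1(\rho-x_3)-x_2,\ x_1x_2-\tfrac83x_3\big).$$

Call an orbit *winding* if it is not periodic and $x_1$ has infinitely many turning points. Aperiodic orbits on the attractor are winding, as are transients that spiral into a wing equilibrium.

No segment of a winding orbit lies on an algebraic surface (see Supplement E). Any such segment, however short, therefore contains $\binom{\ell+3}{3}$ samples that determine polynomials of degree $\ell$ in $x$. The same is true of its images under invertible affine maps. With these samples, condition 1 holds as soon as the training controls determine polynomials of degree $\ell$ on $\mathcal C$.

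**Corollary 1.** *In the setting of Theorem 1, the following operations are learned over any prescribed compact range, with one winding example at each of the stated number of distinct controls.*

| Operation | Control | $p=\ell$ | Examples |
|---|---|---|---|
| Translation $x\mapsto x+Pc$, $P\in\mathbb R^3$ | $c$ | 2 | 3 |
| Shear $x_2\mapsto x_2+cx_1$ | $c$ | 3 | 4 |
| Squeeze $x_1\mapsto sx_1$, $s\ne0$ | $(s-1,\ s^{-1}-1)$ | 3 | 7 |
| Bifurcation $\rho=21+c$ | $c$ | 2 | 3 |

*Proof.* Substitution into $f_\rho$ gives the listed degrees. A polynomial of degree $\ell$ in one control is determined by $\ell+1$ values. For the squeeze, a cubic in the two controls is a combination of $s^{-3},\dots,s^3$, and is determined by seven values. ∎

Because Eq. 5 controls derivatives, it transfers robust dynamics to the network. At $\rho=28$ the Lorenz field has a transitive singular-hyperbolic attractor that persists under $C^2$-small perturbations [15,16]. Its wing equilibria undergo nondegenerate subcritical Hopf bifurcations at $\rho=470/19$ [17].

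Hence a network trained on three decaying transients, at $\rho=21,22,23$, has a chaotic Lorenz attractor at $c=7$. Its Hopf bifurcations occur at controls that converge to the true value. Since $\mathcal M_c$ attracts, the chaotic set is an attractor of the full $N$-dimensional network.

## V. Learning with other activation functions

Weak input suggests that only the quadratic part of an activation should matter, as anticipated in [1]. However, least squares also amplifies the higher terms, and these can move the feedback poles. We find that they are harmless up to degree four, and that this degree is sharp.

**Theorem 2.** *Let the input weights be Gaussian, and let $p=\ell=m$ and $\mathcal C=\mathbb R^K$.*

*(a) If $m\le4$, then for every law of activations allowed in Sec. II and every $q<1$, the conclusion of Theorem 1 holds with some $\kappa>0$.*

*(b) Let $m=5$, $\sigma^2=1-\alpha$, and*

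$$g_i(a)=(1-\alpha)a+\alpha\,[\tanh(a+a_0)-\tanh a_0].$$

*For every $n$ there are $\alpha\in(0,1)$, $a_0\ne0$ and $\kappa>0$ such that the following holds with probability tending to one. For every $f$, all samples satisfying conditions 1 and 2, and all small $\delta$, the training error vanishes as $\varepsilon\to0$. Yet for small $\varepsilon$ and bounded $c$, the closed-loop Jacobian has an eigenvalue with real part at least $\kappa\gamma$ at every state $r=O(\varepsilon)$.*

Part (a) covers biased $\tanh$ and logistic neurons. With $\varepsilon^{2p+2}\ll\lambda\ll\varepsilon^{2p}$, these neurons learn the translation, shear and bifurcation of Corollary 1.

## VI. Mechanism of how the feedback is stabilized

We begin with the response to a constant input $w\in\mathbb R^n$. Its Taylor polynomial $\Phi\in\mathcal P_m^N$ solves

$$\Phi(w)=g(A\Phi(w)+Qw),$$

where identities between polynomials are truncated at degree $m$. Let $F$ be the matrix whose columns are the coefficient vectors of $\Phi$. The columns belonging to $w_1,\dots,w_d$ form

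$$v=M^{-1}UB,\qquad M=I-UA.$$

Let $W_0$ be the minimum-norm matrix with $W_0\Phi(w)=(w_1,\dots,w_d)$. Our first lemma locates the trained readout (see Supplement A).

**Lemma 1.** *Suppose that $UA$ has spectral radius below one and $F$ has full column rank. For small $\delta$, the matrix $\varepsilon W$ is bounded as $\varepsilon\to0$, and each limit point $Z$ satisfies*

$$Zv=I,\qquad\|Z\|_F\le\|W_0\|_F+O(\delta).$$

*If $p=\ell=m$ and $\mathcal C=\mathbb R^K$, then $Z=W_0+O(\delta)$.*

In units of $\gamma$, the limiting closed-loop Jacobian is $J=-M+UBZ$. Since $UB=Mv$ and $Zv=I$, the determinant lemma gives

$$\det(sI-J)=s^d\det(sI+M)\det\Theta_Z(s),\qquad\Theta_Z(s)=Z(sI+M)^{-1}v.\tag{6}$$

The $d$ zero eigenvalues, with eigenspace $\operatorname{range}v$, carry the memory. We call $Z$ *$\kappa$-stable* if the other $N-d$ eigenvalues have real part below $-\kappa$. This linear property is sufficient (see Supplement B).

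**Lemma 2.** *Under the hypotheses of Lemma 1, suppose that every limit point is $\kappa$-stable for all small $\delta$. Then the network learns $f$ with rate $\kappa$.*

To locate the zeros of $\det\Theta_Z$, we follow the input through the successive recurrent steps $Y_j=(UA)^jUQ$ (see Supplement C).

**Lemma 3.** *Suppose that the neurons are quadratic or that $Q$ is Gaussian. For each $\theta>\sqrt q$, with probability tending to one, $\|(UA)^j\|\le\mathrm{const}\cdot\theta^j$ for all $j$, with a constant independent of $N$.*

*The inner products of the columns of $F$ and the $Y_j$, divided by $N$, converge in probability to expectations over a single neuron, for which we keep the same symbols. For this neuron,*

$$\Phi(w)=g(a(w)),\qquad a(w)=b\cdot w+\zeta(w).$$

*Here $\zeta$ is centered Gaussian, independent of $(g,b)$, with covariance $\sigma^2\Gamma$, where $\Gamma(w,w')=\mathbb E[\Phi(w)\Phi(w')]$. The coefficient matrix of $\Gamma$ is positive definite, and*

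$$\mathbb E[Y_jY_l^\top]=uq^j\delta_{jl}I,\qquad\mathbb E[Y_j\Phi(w)]=uq^j\psi(w)^{j+1}w.\tag{7}$$

*For quadratic neurons, $\psi=1$. For Gaussian $Q$, $\psi(w)=\mathbb E[Ug'(a(w))]/u$, which depends only on $|w|^2$.*

In particular, the hypotheses of Lemma 1 hold with probability tending to one.

**Proof of Theorem 1.** The matrix $v$ is the sum over $j$ of the first $d$ columns of $Y_j$. Summing Eq. 7 with $\psi=1$ shows that the overlap of $v$ with $\Phi(w)$ is $(u/\mu)(w_1,\dots,w_d)$. Thus $v$ is asymptotically orthogonal to every other column of $F$. Writing $v^+=(v^\top v)^{-1}v^\top$ and using positive definiteness, we obtain

$$N\|W_0\|_F^2\to d\mu/u,\qquad N\|v^+\|_F^2\to d\mu/u.$$

Every left inverse $Z$ of $v$ satisfies

$$\|Z-v^+\|_F^2=\|Z\|_F^2-\|v^+\|_F^2.$$

By Lemma 1, $\sqrt N\|Z-v^+\|_F$ is therefore arbitrarily small for every limit point, once $N$ is large and $\delta$ is small. In other words, minimizing the norm makes $vZ$ nearly an orthogonal projection.

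Next, Eq. 7 gives $v^+(UA)^jv\to q^jI$. Choose $\sqrt q<\theta<1-\kappa$. The power bound then gives, uniformly for $|1+s|\ge1-\kappa$,

$$(1+s)\Theta_{v^+}(s)=\sum_{j\ge0}\frac{v^+(UA)^jv}{(1+s)^j}\longrightarrow\frac{1+s}{1+s-q}\,I.\tag{8}$$

The scalar on the right has modulus at least $1/2$. Replacing $v^+$ by $Z$ changes the left side by at most $\mathrm{const}\cdot\sqrt N\|Z-v^+\|_F$.

Hence $\Theta_Z(s)$ and $sI+M$ are both invertible throughout this region. By Eq. 6, the remaining $N-d$ eigenvalues lie in the disk $|1+s|<1-\kappa$, and Lemma 2 applies. ∎

**Proof of Theorem 2(a).** By Lemmas 1 and 2 and the continuity of eigenvalues, it suffices to show that $W_0$ is $\kappa$-stable.

Let $L_i$ be the linear functional on $\mathcal P_m$ defined by $L_i[\Gamma(w,\cdot)]=w_i$. In the limit, row $i$ of $W_0$ pairs a vector with $L_i\Phi$. Since $\Gamma$ is rotation invariant, $L_i$ annihilates all spherical harmonic components of order other than one. Among the remaining components, it acts only on $w_i$ times a polynomial in $|w|^2$, in the same way for every $i$.

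We have $I-s\Theta_{W_0}(s)=W_0(sI+M)^{-1}UB$. Expanding the resolvent and using Eq. 7 gives $\Theta_{W_0}\to\Theta I$, where

$$1-s\Theta(s)=G(s)=L_1\!\left[\frac{u\,w_1\psi(w)}{1+s-q\psi(w)}\right].\tag{9}$$

As in Eq. 8, the convergence of $(1+s)\Theta_{W_0}$ is uniform outside any disk of radius greater than $\sqrt q$ about $-1$. For $m=2$, we find $\Theta=1/(s+\mu)$ as before.

For $m=3$ or $4$, write $\psi=1+\psi_1|w|^2$. Let $\phi_1$ and $\phi_3$ be the coefficients of $w_1$ and $w_1|w|^2$ in the harmonic decomposition of $\Phi$. Keeping the first component of each $Y_j$, we have

$$\phi_1=\sum_jY_j,\qquad\mathbb E[Y_j\phi_3]=\psi_1(j+1)uq^j.$$

Therefore $\mathbb E\phi_1^2=u/\mu$ and $\mathbb E[\phi_1\phi_3]=\psi_1u/\mu^2$. Bessel's inequality for the orthogonal variables $Y_j$ gives

$$\mathbb E\phi_3^2\ \ge\ \psi_1^2u\sum_j(j+1)^2q^j=\frac{\psi_1^2u(1+q)}{\mu^3}.$$

This inequality is strict when $\psi_1\ne0$. In that case the cubic Taylor coefficient of $g$ is nonzero with positive probability. Given such a $g$, the variable $\phi_3$ has degree three in the Gaussian variables, whereas every combination of the $Y_j$ is linear in them. Hence, in all cases,

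$$\chi:=\frac{(\mathbb E[\phi_1\phi_3])^2}{\mathbb E\phi_1^2\,\mathbb E\phi_3^2}<\frac1{1+q}.\tag{10}$$

Now $L_1\Phi$ is the combination of $\phi_1$ and $\phi_3$ whose overlap is one with $\phi_1$ and zero with $\phi_3$. Solving these two equations gives

$$\mathbb E[Y_jL_1\Phi]=\frac{\mu q^j\,[1-(j+1)\chi\mu]}{1-\chi}.$$

Summing against $(1+s)^{-j-1}$ yields $G$, and then

$$\Theta(s)=\frac{s-s_0}{(s+\mu)^2},\qquad s_0=-\mu\,\frac{1-\chi(1+q)}{1-\chi}.$$

Equation 10 is exactly the condition $s_0<0$. Any $0<\kappa<\min(1-\sqrt q,\,|s_0|)$ therefore works. ∎

At degree five, the functional has a third coefficient, and $\Theta(0)$ can become negative. This proves Theorem 2(b) (see Supplement D).

## VII. Simultaneous learning of every affine operation

Finally, we combine the operations. Consider

$$f(x,c)=Tf_\rho\big(T^{-1}(x-x_0)\big),\qquad c=(x_0,\ T-I,\ T^{-1}-I,\ \rho-21),$$

where $x_0\in\mathbb R^3$ and $T$ is invertible. This is a polynomial of degree five in $(x,c)$.

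**Corollary 2.** *There is a finite set of decaying transients, with $21<\rho<24$ and $(x_0,T)$ arbitrarily close to $(0,I)$, from which the network of Theorem 1 learns this family. At $\rho=28$, it has a Lorenz attractor in a neighborhood of the corresponding affine image of the original, for every $(x_0,T)$ in a prescribed compact set.*

*Proof.* A polynomial in $c$ restricts on $\mathcal C$ to a rational function of $(x_0,T,\rho)$. If it vanishes on an open subset, it vanishes on all of $\mathcal C$. By finite dimensionality, finitely many controls in that subset determine degree five. Choose a spiraling transient at each of them, and apply Sec. IV. ∎

The learned operations include rotations through any angle, and reflections, although every example preserves orientation.

## VIII. Discussion

These results advance the theory of learning by example in three ways. First, they prove the stability assumed in [1], without the designed input weights of [7,8]. Second, they bound the error of the trained vector field and its derivatives at arbitrarily distant states and controls. The spacing of the examples affects the constants, but not whether learning succeeds. Third, they show that a vanishing training error guarantees stability for general activations up to degree four, but no further.

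The main limitation is that the theorems are asymptotic. We give no numerical thresholds for $N$, $\delta$ or $\varepsilon$, and do not certify the particular simulations of [1]. Our recurrent weights are Gaussian, and our examples are noiseless and fully observed. Without a penalty, the required width depends on the samples through $m$. The squeeze uses a second control to make its vector field polynomial, and the two-value bifurcation experiment of [1] does not satisfy condition 1.

A natural next step is to determine which activations remain stable at every degree. Equation 9 reduces this question, at each degree, to finding the zeros of one rational function before any training takes place.

## Supplement: Methods

### A. The trained readout (Lemma 1)

In Secs. A and B the network is fixed, and estimates of functions hold on compact sets with any fixed number of derivatives. Put

$$h=\gamma^{-1},\qquad\bar r=r/\varepsilon,\qquad\bar W=\varepsilon W,\qquad g_\varepsilon(a)=g(\varepsilon a)/\varepsilon=Ua+O(\varepsilon).$$

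**Response to a moving input.** Let $\varphi$ be a polynomial vector field on $\mathbb R^n$ of degree at most $p$, with $\varphi(0)=0$ and linear part $\varphi_1$. We seek $\Phi^\varphi\in\mathcal P_m^N$ such that

$$D\Phi^\varphi(w)\,\varphi(w)+\Phi^\varphi(w)=g(A\Phi^\varphi(w)+Qw)+O(|w|^{m+1}).$$

The homogeneous part $\Phi_j$ enters the equation of degree $j$ through $M\Phi_j+D\Phi_j\,\varphi_1$. All other terms involve lower degrees. Since $M$ is invertible, there is a unique solution for small $\varphi$, smooth in $\varphi$ and equal to $\Phi$ at $\varphi=0$.

Its coefficient matrix $F^\varphi$ has full column rank. The minimum-norm solution of $W_\varphi\Phi^\varphi(w)=(w_1,\dots,w_d)$ is $W_\varphi=W_0+O(|\varphi|)$.

Now choose $\varphi(w)=(h\varepsilon f(w/\varepsilon),0)$. By Eq. 4, its coefficients of degree $j$ are $\delta\varepsilon^{p-j}$ times those of $f$. Hence $\varphi=O(\delta)$ and $\varphi_1=O(\varepsilon)$. The polynomial $\Psi(z)=\Phi^\varphi(\varepsilon z)/\varepsilon$ satisfies

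$$hD_x\Psi\,f=-\Psi+g_\varepsilon(A\Psi+Qz)+O(\varepsilon^m),\tag{S1}$$

$$\Psi=M^{-1}UQz+O(\varepsilon),\qquad W_\varphi\Psi(z)=x.$$

Along an example, $\eta=\bar r-\Psi(z(t))$ obeys $h\dot\eta=(-M+O(\varepsilon))\eta+O(\varepsilon^m)$ while it is bounded. Since $-M$ is stable, $\eta$ stays bounded and its transient decays on the time scale $h$. At the samples, therefore,

$$\bar r_j=\Psi(z_j)+O(\varepsilon^m).$$

**Comparison.** In scaled variables, the penalty in Eq. 3 is $(\lambda/\varepsilon^2)\|\bar W\|_F^2$, and $W_\varphi$ has residuals $O(\varepsilon^m)$. If $\varepsilon^{2m+2}=o(\lambda)$, we compare the objective at $\bar W$ with its value at $W_\varphi$.

Otherwise, $\mathcal P_m$ interpolates at the samples, and

$$[\bar r_1\cdots\bar r_S]=F^\varphi\,\mathrm{diag}(\varepsilon^{\deg-1})\,\mathcal Z+O(\varepsilon^m),$$

where the matrix $\mathcal Z$ of monomials evaluated at the samples has rank $S$. The $S$-th singular value of $[\bar r_1\cdots\bar r_S]$ is thus at least $\mathrm{const}\cdot\varepsilon^{m-1}$. Hence an exact interpolant lies within $O(\varepsilon)$ of $W_\varphi$, and we compare with that interpolant.

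In both cases, including $\lambda=0$,

$$\|\bar W\|_F\le\|W_\varphi\|_F+o(1),\qquad\bar W\bar r_j-x_j=O(\varepsilon^m+\sqrt\lambda/\varepsilon).\tag{S2}$$

**Extrapolation.** Define

$$e(z)=\bar W\Psi(z)-x,\qquad\beta=\varepsilon^\ell+\sqrt\lambda/\varepsilon=o(h).$$

The terms of $e$ above degree $\ell$ are $O(\varepsilon^\ell)$. By Eq. S2, the remaining terms sum to $O(\beta)$ at the samples. Condition 1 and the equivalence of norms in finite dimensions give

$$e=O(\beta)\quad\text{on compact subsets of }\mathbb R^d\times\mathcal C.\tag{S3}$$

Differentiating in $x$ gives $\bar Wv=I+o(1)$. Together with Eq. S2, this proves the first assertion.

If $p=\ell=m$ and $\mathcal C=\mathbb R^K$, every coefficient of $e$ is $O(\beta)=o(\varepsilon^{m-1})$. Those of degree $j$ equal $\varepsilon^{j-1}$ times the corresponding columns of $(\bar W-W_\varphi)F^\varphi$, so this matrix tends to zero. The rows of $W_\varphi$ lie in the column space of $F^\varphi$. The norm bound in Eq. S2 therefore forces $\bar W-W_\varphi\to0$. ∎

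### B. The attracting manifold (Lemma 2)

Let $Z$ be a limit point nearest to $\bar W$, so that $\bar W-Z\to0$. The limit points form a compact set of $\kappa$-stable matrices, which makes the estimates below uniform.

In the fast time $\tau=t/h$, the closed-loop vector field is

$$X(\bar r,c)=-\bar r+g_\varepsilon(A\bar r+B\bar W\bar r+Cc).$$

Equations S1 and S3 give

$$X(\Psi+\eta,c)=hD_x\Psi\,f+O(\beta)+(J+o(1))\eta.$$

The stable subspace of $J$ is complementary to $\operatorname{range}v$, and $D_x\Psi=v+O(\varepsilon)$. On any bounded set we can therefore use coordinates $\bar r=\Psi(\xi,c)+\eta$, with $\eta$ in that subspace. They obey

$$\frac{d\xi}{d\tau}=hf(\xi,c)+O(\beta)+o(1)\eta,\qquad\frac{d\eta}{d\tau}=(J+o(1))\eta+O(\beta).\tag{S4}$$

Cut off all terms except $J\eta$ outside a large bounded set. The system is then a globally $C^{k+2}$-small perturbation of a linear system with a zero block and a stable block. For such systems, the global center manifold theorem [18] gives an invariant graph $\eta=H(\xi,c)$, uniformly bounded in $C^{k+1}$.

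Along the flow $\xi(\tau)$ on this graph, variation of constants yields

$$H(\xi(0),c)=\int_{-\infty}^0e^{-J\tau}\big[O(\beta)+o(1)H\big](\xi(\tau),c)\,d\tau.$$

The vector field on the graph is $o(1)$ in $C^{k+1}$, so the derivatives of its flow grow more slowly than $e^{\kappa|\tau|/2}$. Differentiating under the integral gives

$$\|H\|_{C^{k+1}}\le O(\beta)+o(1)\|H\|_{C^{k+1}}.$$

Hence $H=O(\beta)$. On the graph, we now have

$$\dot\xi=f(\xi,c)+O(\beta/h),\qquad y=\xi+e+\bar WH=\xi+O(\beta).$$

Changing coordinates from $\xi$ to $y$ proves Eq. 5.

Off the graph, Eq. S4 and invariance give

$$\frac{d}{d\tau}(\eta-H)=(J+o(1))(\eta-H),$$

so $\eta-H=O(e^{-\kappa\tau})$. While $|y|\le R$, both $\eta$ and $\xi=y-e-\bar W\eta$ remain bounded independently of the cutoff. A sufficiently large cutoff is therefore inactive, which proves stability. ∎

### C. The wide network (Lemma 3)

**Powers of $UA$.** We use two published results.

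- Operator norms of polynomials in Gaussian orthogonal ensemble (GOE) matrices and strongly convergent deterministic matrices converge almost surely to those of their free limits [19].
- The product of a circular element and a free bounded element is $R$-diagonal, and its spectral radius equals its $L^2$ norm [20].

Condition on $U$, and realize $A$ as an off-diagonal block of a $2N\times2N$ GOE matrix. The free limit of $UA$ has $L^2$ norm $\sqrt q$. For $\theta>\sqrt q$, some fixed power therefore satisfies $\|(UA)^{j_0}\|<\theta^{j_0}$ with probability tending to one. Submultiplicativity gives the bound for all powers.

**Gaussian representation.** Put $\Phi^{(0)}=0$ and $\Phi^{(l+1)}=g(A\Phi^{(l)}+Qw)$, truncated at degree $m$. The linear coefficient of $\Phi^{(l+1)}-\Phi^{(l)}$ is $Y_l$.

We use Gaussian conditioning, as in [21]. List the $D=\dim\mathcal P_m$ coefficient vectors of each iterate in turn, and orthonormalize them to $o_1,\dots,o_N$. Whenever a vector supplies no new direction, choose one by a fixed rule. Each $o_j$ is determined by $g$, $Q$ and $Ao_1,\dots,Ao_{j-1}$. Hence the vectors $\omega_j=\sqrt N Ao_j/\sigma$ are independent standard Gaussians, independent of $g$ and $Q$.

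Write $|\xi|_t=(N^{-1}\sum_i|\xi_i|^t)^{1/t}$. For each fixed $t$, a fourth-moment estimate and a union bound show that all $|\omega_j|_t$ are bounded by one constant, with probability tending to one. Any combination $\xi$ of coefficient vectors of the first $l$ iterates then satisfies

$$A\xi=\sigma\sum_{j\le\min(Dl,N)}\frac{o_j\cdot\xi}{\sqrt N}\,\omega_j,\qquad|A\xi|_t\le\mathrm{const}\cdot\sqrt l\,|\xi|_2.\tag{S5}$$

**Uniform convergence.** We claim that the increments of $A\Phi^{(l)}$ decay geometrically in $l$, in each norm $|\cdot|_t$, uniformly in $N$.

We induct on the degree. An increment of degree $j$ in $\Phi^{(l+1)}$ equals $UA$ times the preceding increment, plus the increment of an entrywise polynomial in the lower-degree coefficients of $A\Phi^{(l)}+Qw$. The latter decays geometrically in $|\cdot|_2$, by Hölder's inequality and the induction hypothesis. The power bound gives geometric decay of the degree-$j$ increments in $|\cdot|_2$, and Eq. S5 proves the claim. The iterates converge to $\Phi$.

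**The single-neuron limit.** Fix $l$. By Eq. S5, each entry of the first $l$ iterates is a polynomial in that neuron's Taylor coefficients, input weights and entries of the $\omega_j$. It also depends polynomially on the bounded numbers $o_j\cdot\xi/\sqrt N$.

The law of large numbers holds uniformly over bounded values of these numbers. The resulting Gaussian expectations depend on them only through inner products $N^{-1}\xi\cdot\xi'$ of earlier iterates, which converge by induction. Thus the vectors $A\xi$ become jointly Gaussian, independent of $(g,b)$, with covariances $\sigma^2\mathbb E[\xi\xi']$. Uniform convergence lets us send $l\to\infty$, which gives the stated description of $\Phi$.

**Overlaps.** In the limit, $Y_0=Ub$ and $Y_{j+1}=U\zeta_j$, where $\zeta_j$ is the Gaussian limit of $AY_j$. Its covariances are

$$\mathbb E[\zeta_j\zeta_l^\top]=\sigma^2\mathbb E[Y_jY_l^\top],\qquad\mathbb E[\zeta_j\zeta(w)]=\sigma^2\mathbb E[Y_j\Phi(w)].$$

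The first identity in Eq. 7 follows by induction.

For quadratic neurons, changing the signs of $b$ and all the Gaussian variables preserves their joint law. The term $Va^2$ therefore contributes nothing to the overlaps, and

$$\mathbb E[Y_0\Phi]=uw,\qquad\mathbb E[Y_{j+1}\Phi]=q\,\mathbb E[Y_j\Phi].$$

For Gaussian $b$, integration by parts gives instead

$$\mathbb E[Y_0\Phi]=u\psi w,\qquad\mathbb E[Y_{j+1}\Phi]=q\psi\,\mathbb E[Y_j\Phi].$$

Rotation invariance makes $\psi$ a function of $|w|^2$. This proves the second identity.

**Positive definiteness.** Let $\mathcal V\subseteq\mathcal P_m$ be the linear span of the support of $\Phi$. Since $\sigma>0$, the Gaussian field $\zeta$ has support $\mathcal V$. Hence $g(a)\in\mathcal V$ for every admissible $g$ and every $a=b\cdot w+\zeta$, with $b$ in its support and $\zeta\in\mathcal V$.

For quadratic neurons, replacing $a$ by $-a$ separates $Ua$ from $Va^2$. For Gaussian $b$, rescaling $a$ separates all the Taylor terms. Since neither $U$ nor $V$ vanishes almost surely, both $a$ and $a^2$ belong to $\mathcal V$.

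Thus $\mathcal V$ contains all linear forms and is closed under truncated squares. By polarization, it is closed under truncated products. It follows that $\mathcal V=\mathcal P_m$, which is the required positive definiteness. ∎

### D. Instability at degree five (Theorem 2(b))

We show that the function $\Theta$ in Eq. 9 can have $\Theta(0)<0$.

The single-neuron equations determine $\Gamma$ degree by degree, because each new coefficient appears with the factor $1-q$. Thus $\Gamma$ depends continuously on the bias $a_0$. The functional $L_1$ depends only on the harmonic component of $\Gamma$ of order one, which we will see is nonsingular at $a_0=0$ for small $\alpha$. It therefore suffices to obtain $\Theta(0)<0$ at $a_0=0$, where $u=1$ and $\mu=\alpha$. A small nonzero bias preserves the sign and makes $V\ne0$.

**The covariance.** Let $\Sigma(w,w')=w\cdot w'+q\Gamma(w,w')$ be the covariance of $a$, and put $\nu=\Sigma(w,w)$. Primes on $\nu,\psi,\Delta$ denote evaluation at $w'$. To the required order,

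$$g(a)=a-\tfrac{\mu}3a^3+\tfrac{2\mu}{15}a^5,\qquad\psi=1+\mu\Delta,\qquad\Delta=-\nu+2\nu^2.$$

The Hermite expansion of $\mathbb E[g(a(w))g(a(w'))]$ gives $\Gamma=\psi\psi'\Sigma+\mathcal R$, where

$$\mathcal R=\tfrac23\mu^2(1-4\nu)(1-4\nu')\Sigma^3+\tfrac{32}{15}\mu^2\Sigma^5.$$

Solving for the two covariances yields

$$\Gamma=\frac{\psi\psi'\,w\cdot w'+\mathcal R}{1-q\psi\psi'},\qquad\Sigma=\frac{w\cdot w'+q\mathcal R}{1-q\psi\psi'}.\tag{S6}$$

Set $w=\sqrt\mu\,\hat w$ and $t=|\hat w|^2$. We have $1-q\psi\psi'=\mu(1-\Delta-\Delta')+O(\mu^2)$. Induction on degree in Eq. S6 shows that the coefficients in $\hat w$ stay bounded as $\mu\to0$, and that

$$\Gamma,\ \Sigma=\frac{\hat w\cdot\hat w'}{1-\Delta-\Delta'}+O(\mu),\qquad t=\nu(1-2\Delta)+O(\mu).\tag{S7}$$

Since $\Delta=-t+O(t^2)$, we may use $\Delta$ as the variable in place of $t$.

**The readout.** For polynomials $P$ in $t$ of degree at most two, define $\Lambda[P]=\mu^{-1/2}L_1[\hat w_1P]$. By Eq. S7, the equation $L_1[\Gamma(w,\cdot)]=w_1$ becomes, in the limit,

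$$\Lambda[(1-\Delta)^{-1}]=1,\qquad\Lambda[(1-\Delta)^{-2}]=\Lambda[(1-\Delta)^{-3}]=0.$$

This system is nonsingular, with solution

$$\big(\Lambda[1],\ \Lambda[\Delta],\ \Lambda[\Delta^2]\big)=(3,-3,1).\tag{S8}$$

**The sign.** Apply $L_1$, in the variable $w'$, to the first formula in Eq. S6. Comparing with Eq. 9 gives

$$w_1\big[1-G(\psi^{-1}-1)\big]=L_1\!\left[\frac{\mathcal R}{1-q\psi\psi'}\right].\tag{S9}$$

We equate the terms that are cubic in $w$. On the left, $\psi^{-1}-1=\mu t+O(t^2)$, so the cubic term is $\mu\Theta(0)\,t\,w_1$.

On the right, the part of $\Sigma$ that is linear in $w$ equals $\hat w\cdot\hat w'/(1-q\Delta')$. The cubic part of the bracket is therefore

$$\frac{2\mu}{3}\,\frac{(1-4\nu')(\hat w\cdot\hat w')^3}{(1-q\Delta')^4}.$$

The order-one harmonic component of $(\hat w\cdot\hat w')^3$ is $\frac3{n+2}|\hat w|^2|\hat w'|^2\,\hat w\cdot\hat w'$. Hence

$$\Theta(0)=\frac2{n+2}\,\Lambda\!\left[\frac{(1-4\nu)\,t}{(1-q\Delta)^4}\right].$$

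Now $\nu(1-4\nu)=-\Delta-2\Delta^2+O(\Delta^3)$. By Eq. S7, the argument of $\Lambda$ tends to

$$-(\Delta+2\Delta^2)(1-2\Delta)(1+4\Delta)=-\Delta-4\Delta^2\pmod{\Delta^3}.$$

Equation S8 then gives

$$\Theta(0)\longrightarrow\frac{2}{n+2}(3-4)=-\frac2{n+2}<0.$$

**The unstable mode.** Fix small $\alpha$, and then small $a_0\ne0$, so that $\Theta(0)<0$. The function $\Theta$ is real and continuous for $s\ge0$, and $s\Theta(s)\to1$ as $s\to\infty$. It therefore has a positive zero.

By Hurwitz's theorem, $\det\Theta_{W_0}$ has a nearby zero with probability tending to one. By Eq. 6, this zero is an eigenvalue of $-M+UBW_0$. By Lemma 1, the closed-loop Jacobian at any state $r=O(\varepsilon)$ is

$$\gamma\,[-M+UBW_0+O(\delta)+o(1)],$$

so it inherits the unstable eigenvalue. The training error vanishes by Eq. S2. ∎

### E. Winding Lorenz orbits lie on no algebraic surface

Consider the ideal of polynomials that vanish on a segment of a winding orbit. Because the orbit is analytic, this ideal is prime and its elements vanish on the whole orbit. The ideal is also closed under differentiation along the flow.

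If the ideal defined a surface, that surface would be invariant. The invariant algebraic surfaces of the Lorenz system have been classified [22]. When the Prandtl parameter is $10$, they can occur only if the damping coefficient of $x_3$ is $1$, $20$ or $58$. There are none for the value $8/3$.

If the ideal defined an irreducible curve, the turning points would give infinitely many distinct intersections with the plane $x_1=x_2$. The curve would then lie in that plane, making $x_1$ constant, which is a contradiction. The ideal cannot define a point either. Hence it is zero. ∎
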